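\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Quantum Boltzmann equation near the transition]{Relaxation and sharp stability threshold for the quantum Boltzmann equation near the Bose--Einstein transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially inhomogeneous Boltzmann equation for hard-sphere bosons in a periodic box as the temperature $T$ decreases to the critical temperature $T_c$. The linearized collision operator is coercive uniformly up to and including $T_c$, whereas the slowest spatial mode relaxes at a rate comparable to $T-T_c$. Perturbations of size $c(T-T_c)^{3/2}$ give global solutions that return to equilibrium, and some perturbations of size $C(T-T_c)^{3/2}$ blow up in finite time.
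\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The kinetic equation of a dilute Bose gas was written down by Nordheim \cite{No} and by Uehling and Uhlenbeck \cite{UU}. Its equilibria are smooth above a critical temperature and become singular when that temperature is reached. This article determines how the relaxation to equilibrium, and the set of data that relax, behave at the approach of this transition.

We consider the hard-sphere equation on $\T^3=(\R/2\pi\Z)^3$,
\begin{equation}\label{BN}
\partial_tF+v\cdot\nabla_xF=Q(F),\quad t>0,\ x\in\T^3,\ v\in\R^3;\qquad F|_{t=0}=F_0 .
\end{equation}
With $F_i=F(v_i)$, the collision operator is
\begin{gather*}
Q(F)(v_1)=\int\big[F_3F_4(1+F_1)(1+F_2)-F_1F_2(1+F_3)(1+F_4)\big]\dd\Sigma_{v_1},\\
\dd\Sigma_{v_1}=\delta(v_1+v_2-v_3-v_4)\,\delta(|v_1|^2+|v_2|^2-|v_3|^2-|v_4|^2)\dd v_2\dd v_3\dd v_4 .
\end{gather*}

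\subsection{Existing results}
We begin with spatially homogeneous solutions. For isotropic data, Lu \cite{Lu04} constructed global measure solutions. Finite time blow-up and condensation were proved by Escobedo--Vel\'azquez \cite{EV15,EV14} and Lu \cite{Lu13}. For anisotropic data, Li--Lu \cite{LL} obtained global solutions at very high temperature.

In the inhomogeneous case, Ouyang--Wu \cite{OW} proved that each fixed equilibrium above $T_c$ is stable for \eqref{BN} under perturbations small in $H^8_{x,v}$. Bae--Jang--Yun \cite{BJY} treated the relativistic equation. Zhou \cite{Zh} treated inverse power law potentials at high temperature. He kept the fugacity as a parameter and compared the quantum Dirichlet form with the classical one. Yang--Zhou \cite{YZ} then proved coercivity and stability for these potentials before condensation, with constants that depend explicitly on the fugacity.

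At small velocities and near $T_c$, equation \eqref{BN} resembles the wave kinetic equation near a Rayleigh--Jeans spectrum. For isotropic solutions of that equation, Escobedo--Menegaki proved instability of the singular spectrum \cite{EM24}. More recently they obtained a spectral gap, by a contradiction argument, and nonlinear stability for the regular spectra \cite{EM26}. On the numerical side, Gust--Reichl \cite{GR} computed transport coefficients for \eqref{BN} and observed a sharp rise of the heat conductivity near $T_c$.

To our knowledge, three questions have remained open. Does the spectral gap of the collision operator close at $T_c$? At what rate does the gas relax as $T\downarrow T_c$? How large a perturbation can the equilibrium withstand? We answer all three, up to universal constants.

\subsection{Temperature and equilibrium}
We fix the units of velocity and parametrize the equilibria by $\kappa\ge0$:
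\[
M=\frac1{e^{r^2}-1},\qquad N=\sqrt{M(1+M)},\qquad r^2=|v|^2+\kappa^2 .
\]
The fugacity is $z=e^{-\kappa^2}$. If $T_c$ is the critical temperature of a gas with the same density, then
\[
\frac T{T_c}=\Big(\frac{\zeta(3/2)}{\operatorname{Li}_{3/2}(z)}\Big)^{2/3}=1+\frac{4\sqrt\pi}{3\zeta(3/2)}\,\kappa+O(\kappa^2).
\]
Thus $\kappa$ is comparable to the distance to the transition. We always assume $\kappa\le1$. The regime studied in \cite{Zh} is the opposite one, $z\ll1$.

\subsection{Perturbation around equilibrium and main results}
For $F=M+Nf$, equation \eqref{BN} becomes
\begin{equation}\label{pert}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f):=\Gamma_2(f,f)+\Gamma_3(f,f,f),\qquad f|_{t=0}=f_0 .
\end{equation}
The operators $\Gamma_2,\Gamma_3$ are described in Section \ref{nonlin}. Put $\dd\Sigma=\dd\Sigma_{v_1}\dd v_1$, $\dd V=N_1N_2N_3N_4\dd\Sigma$ and $\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$. Then
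\begin{equation}\label{form}
\la Lf,g\ra=\frac14\int\Delta(f/N)\,\overline{\Delta(g/N)}\dd V .
\end{equation}
Let $\mathcal I=\operatorname{span}\{1,v,|v|^2\}$ be the space of collision invariants, and let $P$ be the orthogonal projection onto $N\mathcal I\cap L^2(\R^3)$. This space has dimension five if $\kappa>0$. It has dimension four if $\kappa=0$, since then $N\notin L^2$. We write $|f|_2$ for the norm of $L^2(\R^3)$, $|f|_\nu=|\la v\ra^{1/2}f|_2$, and $\|f\|$, $\|f\|_\nu$ for the corresponding $H^2_x$ norms. A constant is \emph{universal} if it is independent of $\kappa$ and of all other variables.

\begin{thm}\label{T1}
There are universal constants $\lambda_0,C_0>0$ such that for all $0\le\kappa\le1$ and $f\in L^2_\nu$,
\[
\lambda_0|(I-P)f|_\nu^2\le\la Lf,f\ra\le C_0|(I-P)f|_\nu^2 .
\]
\end{thm}

So homogeneous relaxation does not slow down at the transition. Spatial modes do.

\begin{thm}\label{T2}
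There are universal constants $\lambda,C,m_*>0$ with the following property. Let $0<\kappa\le1$, $k\in\Z^3\setminus\{0\}$ and $m_k=\min\{1,\kappa|k|\}$. Then for $t\ge0$,
\[
\|e^{-t(\ii k\cdot v+L)}\|_{L^2\to L^2}\le Ce^{-\lambda m_kt},\qquad\text{and}\qquad
\|e^{-t(\ii k\cdot v+L)}\|_{L^2\to L^2}\ge\tfrac14e^{-Cm_kt}\quad\text{if }m_k\le m_* .
\]
\end{thm}

For the nonlinear problem we assume that $F_0$ and $M$ have the same mass, momentum and energy:
\begin{equation}\label{cons}
\int(1,v,|v|^2)Nf_0\dd x\dd v=0 .
\end{equation}
Solutions are sought in $X_T=C([0,T];H^2_xL^2)\cap L^2(0,T;H^2_xL^2_\nu)$.

\begin{thm}\label{T3}
There are universal constants $\delta_*,\lambda,C>0$ with the following property. Let $0<\kappa\le1$, and let $f_0$ be real, satisfy \eqref{cons}, and obey
\[
\|f_0\|\le\delta_*\kappa^{3/2}.
\]
Then \eqref{pert} has a unique solution $f$ that belongs to $X_T$ for every $T$, and
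\begin{equation}\label{decay}
\|f(t)\|\le Ce^{-\lambda\kappa t}\|f_0\| .
\end{equation}
If $f_0$ is independent of $x$, the rate $\lambda\kappa$ can be replaced by $\lambda$. If $F_0\ge0$, then $F\ge0$. If $F_0$ is bounded, then $F$ is bounded on every finite time interval.
\end{thm}

The exponent $3/2$ is optimal.

\begin{thm}\label{T4}
There are universal constants $K_*,\kappa_*>0$ such that for each $0<\kappa\le\kappa_*$ there is a bounded, compactly supported, radial function $f_0=f_0(v)$ with the following properties.
\begin{enumerate}
\item It satisfies \eqref{cons}, $F_0=M+Nf_0\ge0$ and $\|f_0\|\le K_*\kappa^{3/2}$.
\item Equation \eqref{BN} has no bounded, non-negative, radial, $x$-independent solution on $[0,1]$ that conserves mass and energy.
\end{enumerate}
In particular, the local bounded solution of \cite{EV15} with datum $F_0$ blows up by time $1$.
\end{thm}

By uniqueness, the solution in Theorem \ref{T3} is radial and independent of $x$ whenever $f_0$ is. Hence Theorem \ref{T3} fails if $\delta_*$ is replaced by $K_*$.

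\subsection{Features of the results}
The rate in \eqref{decay} is also optimal. Take $f_0=\epsilon N\cos x_1$ and let $\epsilon\to0$ on finite time intervals. The limit of $f/\epsilon$ is the linear solution used for the lower bound in Theorem \ref{T2}.

Theorem \ref{T1} shows that $\la A,L^{-1}A\ra$ is bounded above and below for $A=(v\cdot u)(v\cdot u')N$ and $A=(I-P)((v\cdot u)|v|^2N)$, where $u,u'$ are orthonormal. These quantities give the viscosity and the heat conductivity. So the rise seen in \cite{GR} stays finite. The slow rate $\kappa$ comes instead from the divergence $|N|_2^2\sim\kappa^{-1}$ of the compressibility. This is the mechanism of the conventional theory of critical slowing down \cite{HH}.

Theorem \ref{T3} needs no velocity derivatives and no pointwise bounds. The lack of an $L^2_v$ estimate for the nonlinear terms is the reason for the high regularity in \cite{OW}. Proposition \ref{multi} supplies such an estimate.

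\subsection{Possible improvements}
The sharpness in Theorem \ref{T4} refers to the norm $\|\cdot\|$, and other norms may have other thresholds. We do not treat the nonlinear problem at $\kappa=0$ or on the whole space. For kernels other than hard spheres we obtain only the lower bound in Remark \ref{kernels}.

\subsection{Strategy of proof}
\subsubsection{Coercivity}
The starting point is the idea of \cite{Zh}: bound the weight in \eqref{form} from below by a Maxwellian weight, apply the classical estimate, and control the mismatch of the null spaces. Near $T_c$ no single Maxwellian is comparable to $N^2$. However, $N^2$ is comparable to a \emph{sum} of Maxwellians, one for each dyadic width between $\kappa$ and $1$. We make Zhou's comparison at each width and obtain one collision invariant per width. A discrete Hardy inequality glues them. The constant term is taken from the smallest scale, and the other coefficients from the largest.

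\subsubsection{Nonlinear operators}
The four velocities of a collision form a rectangle. We use the Cauchy--Schwarz inequality with a weight that measures its short side in units of $\kappa$. Related $L^2$ bounds for the wave kinetic equation appear in \cite{GIT} and, for radial functions, in \cite{EM26}.

\subsubsection{Linearized evolution}
We add interaction functionals to the energy, as in \cite{Du,DMS}. The density is recovered from moments truncated at a speed depending on $k$. Frequency-dependent moments are also used in fractional hypocoercivity \cite{BDL}.

\subsubsection{A priori estimate}
The density is dissipated only at rate $\kappa$, so a direct energy estimate requires $\|f_0\|\ll\kappa^2$. To reach $\kappa^{3/2}$ we subtract a local equilibrium with variable fugacity, in the spirit of \cite{LYY}. The nonlinear part of this correction is truncated in velocity, differently for each Fourier mode, so that no derivative is lost.

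\subsubsection{Blow-up}
We use the convexity inequality and the iteration over energy scales of \cite{Lu13,EV15}, arranged so that the estimates are invariant under rescaling by $\kappa$.

\subsection{Notations}
\noindent$\bullet$ $A\lesssim B$ means $A\le CB$ with $C$ universal, and $A\sim B$ means $A\lesssim B\lesssim A$.

\noindent$\bullet$ $\la f,g\ra=\int f\bar g\dd v$, $\la v\ra=(1+|v|^2)^{1/2}$ and $|f|_*=|\la v\ra^{-1/2}f|_2$. The spaces $L^2_\nu$ and $L^2_*$ are dual.

\noindent$\bullet$ $\hat f(k)$ is the Fourier coefficient in $x$, and $\|f\|^2=\sum_k\la k\ra^4|\hat f(k)|_2^2$. The norms $\|f\|_\nu$, $\|f\|_*$ are defined likewise. We also use $\|\cdot\|$ for functions of $x$ alone and for sequences.

\noindent$\bullet$ $G=e^{-r^2/2}$ and $w=1+M=(1-e^{-r^2})^{-1}\sim1+r^{-2}$. Thus $N=Gw$, $M=G^2w$ and $G_1G_2=G_3G_4$.

\noindent$\bullet$ For $\kappa>0$, $e_0=N/|N|_2$ and $m_0=\kappa$. We write $h^\perp=(I-P)h$, $h^\flat=h-\la h,e_0\ra e_0$ and $P_1h=h^\flat-h^\perp$.

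\subsection{Plan of the article}
Section \ref{lin} proves Theorem \ref{T1}, and Section \ref{nonlin} estimates $\Gamma_2$ and $\Gamma_3$. Section \ref{evol} proves Theorem \ref{T2}. Sections \ref{local} and \ref{global} prove Theorem \ref{T3}, and Section \ref{blow} proves Theorem \ref{T4}.

\section{Linear operator estimate}\label{lin}

\subsection{Some preliminary formulas}
The points $v_1,\dots,v_4$ are the vertices of a rectangle with diagonals $[v_1,v_2]$ and $[v_3,v_4]$. The measures $\dd\Sigma$ and $\dd V$ are invariant under the eight symmetries of the rectangle. Put
\[
\ell=|v_1-v_2|,\qquad y=v_3-v_1=v_2-v_4,\qquad y'=v_4-v_1=v_2-v_3 .
\]
The $\sigma$-representation and Carleman's representation are
\begin{equation}\label{rep}
\dd\Sigma_{v_1}=\frac\ell8\dd\sigma\dd v_2=\frac{\dd y'\dd y}{2|y|},
\end{equation}
where $v_3=\frac12(v_1+v_2+\ell\sigma)$, $\sigma\in\Sp$, and $y'$ runs over the plane $y^\perp$. If $\Psi$ depends only on the energies $\xi_i=|v_i|^2$, the classical isotropic reduction (see \cite{EV15}) reads
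\begin{equation}\label{rad}
\int\Psi\dd\Sigma_{v_1}=\pi^2\iint\frac{\min_i\sqrt{\xi_i}}{\sqrt{\xi_1}}\,\Psi\dd\xi_2\dd\xi_3,\qquad \xi_4=\xi_1+\xi_2-\xi_3\ge0 .
\end{equation}
Newton's theorem on the potential of a sphere gives
\begin{equation}\label{newton}
\ell\int_{\Sp}|v_3-p|^{-1}\dd\sigma\le8\pi\qquad\text{for all }p\in\R^3 .
\end{equation}

We need three facts about $w$ for $\kappa>0$:
\begin{equation}\label{wf}
\frac{w_3w_4}{w_1}\le w_3+w_4\lesssim\kappa^{-2},\qquad w(v+y)\lesssim\Big(1+\frac{|y|}\kappa\Big)^2w(v),\qquad\int_\Pi G^2w^p\lesssim_p\kappa^{2-2p}.
\end{equation}
The first holds because $1-e^{-s}$ is increasing and subadditive, and $r_1^2\le r_3^2+r_4^2$. The second holds because $r$ is $1$-Lipschitz and $r\ge\kappa$. In the third, $\Pi$ is any plane and $p>1$, and the bound follows in polar coordinates.

Since $N^2\sim e^{-|v|^2}(1+r^{-4})$, we have $|N|_2^2\sim\kappa^{-1}$ and $|vN|_2\sim1$. For $0<\rho\le1$, direct integration gives
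\begin{equation}\label{e0}
|ve_0|_2^2\lesssim\kappa,\qquad|\one_{|v|>\rho}e_0|_\nu^2\lesssim\min\{1,\kappa/\rho\},\qquad|\one_{|v|\le\rho}ve_0|_2^2\lesssim\kappa\rho .
\end{equation}
If $\rho\ge\kappa$, the last bound is two-sided and $|\one_{|v|\le\rho}e_0|_2\sim1$.

An orthogonal basis of the range of $P$ consists of $e_0$, the three components of $vN$, and $(|v|^2-\gamma)N$, where $\gamma=|vN|_2^2/|N|_2^2\sim\kappa$. For $\kappa=0$ we drop $e_0$ and take $\gamma=0$. These functions have norms $\sim1$, because $N\gtrsim1$ on the unit ball, and each of their polynomial moments is bounded uniformly in $\kappa$. Hence $P$ and $P_1$ are uniformly bounded from $L^2_*$ to every polynomially weighted $L^2$ space.

\subsection{Upper bound of $L$}
Define
\[
\omega=\min\{1,|y|/\kappa,|y'|/\kappa\}\quad(\omega=1\text{ if }\kappa=0),\qquad\mathcal W=\frac{N_2N_3N_4}{N_1}=G_2^2\,\frac{w_2w_3w_4}{w_1}.
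\]
The weight $\omega$ is invariant under the symmetries of the rectangle.

\begin{lem}\label{freq}
For $0\le\kappa\le1$ and $\phi=f/N$, we have $\int|\phi_i|^2\omega^{-1}\dd V\lesssim|f|_\nu^2$ for each $i$.
\end{lem}
\begin{proof}
By symmetry it suffices to show that $\int\mathcal W\omega^{-1}\dd\Sigma_{v_1}\lesssim\la v_1\ra$.

We first omit $\omega^{-1}$. Put $s_i=r_i^2$ and $s=s_1+s_2$. In \eqref{rad} we may assume $s_3\le s_4$, so that $w_4\lesssim1+s^{-1}$. Also $\min_i|v_i|/|v_1|\le\min\{r_2,r_3\}/r_1$, and
\[
\int_0^s\min\{s_2,s_3\}^{1/2}(1+s_3^{-1})\dd s_3\le s_2^{1/2}s+4s_2^{1/4}s^{1/4}\lesssim s_2^{1/4}(1+s_2)^{1/4}s^{1/4}(1+s)^{3/4}.
\]
Using $1+s\le(1+s_1)(1+s_2)$ and $w_1^{-1}\sim s_1/(1+s_1)$, we obtain
\[
\int\mathcal W\dd\Sigma_{v_1}\lesssim s_1^{1/2}(1+s_1)^{3/4}\int_0^\infty\frac{e^{-s_2/2}\dd s_2}{s_2^{3/4}(s_1+s_2)^{3/4}}\lesssim(1+s_1)^{1/2},
\]
because the last integral is $\lesssim\min\{s_1^{-1/2},s_1^{-3/4}\}$.

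By the symmetry $3\leftrightarrow4$, it remains to integrate $\mathcal W\kappa/|y|$ over $|y|\le\kappa$. There $\mathcal W\lesssim G_2^2w_2^2$ by \eqref{wf}. So \eqref{rep} and \eqref{wf} bound this part by $C\int_{|y|\le\kappa}\kappa|y|^{-2}\kappa^{-2}\dd y\lesssim1$.
\end{proof}

It follows from \eqref{form} that $L$ is uniformly bounded from $L^2_\nu$ to $L^2_*$. Since $LP=0$ and $PL=0$, the upper bound in Theorem \ref{T1} is proved.

\subsection{Coercivity estimate of $L$}
We use the classical coercivity estimate for hard spheres \cite{Gr,BM,Mo}: if $\phi\in L^2(\la v\ra e^{-|v|^2}\dd v)$, then
\begin{equation}\label{grad}
\min_{p\in\mathcal I}\int\la v\ra e^{-|v|^2}|\phi-p|^2\dd v\lesssim\int e^{-|v_1|^2-|v_2|^2}|\Delta\phi|^2\dd\Sigma .
\end{equation}
Let $\rho_j=2^{-j}$, and let $J$ be the largest integer with $\rho_J\ge\kappa$. If $\kappa=0$, let $J=\infty$.

\begin{lem}\label{sum}
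For $q\in\{2,4\}$ and $E>0$,
\[
\sum_{j=0}^J\rho_j^{-2q}e^{-E/\rho_j^2}\sim e^{-E}\big(1+(E+\kappa^2)^{-q}\big).
\]
\end{lem}
\begin{proof}
For $j\ge1$ we have $\rho_j^{-2}\ge1+\frac34\rho_j^{-2}$. Hence these terms sum to at most $Ce^{-E}\min\{\kappa^{-2q},E^{-q}\}$. For the lower bound a single term suffices. Take $j=0$ if $E+\kappa^2\ge1$, and otherwise take the $j$ with $\rho_{j+1}^2\le E+\kappa^2<\rho_j^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1}]
Let $\phi=f/N$ and $E=|v_1|^2+|v_2|^2$. Define
\[
[\phi]_j^2=\rho_j^{-4}\int\la v/\rho_j\ra e^{-|v|^2/\rho_j^2}|\phi|^2\dd v,\qquad\mathsf D_j=\rho_j^{-8}\int e^{-E/\rho_j^2}|\Delta\phi|^2\dd\Sigma .
\]
Each $[\phi]_j$ is finite since $N\ge G$. As $r_i^2\le E+\kappa^2$ for all $i$, we have $N_1N_2N_3N_4\gtrsim e^{-E}(1+(E+\kappa^2)^{-4})$. Lemma \ref{sum} therefore gives
\begin{equation}\label{two}
\sum_{j=0}^J\mathsf D_j\lesssim\la Lf,f\ra,\qquad\text{and}\qquad|N\psi|_\nu^2\lesssim\sum_{j=0}^J[\psi]_j^2\quad\text{for any }\psi .
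\end{equation}

The measure $\dd\Sigma$ is homogeneous of degree $7$. So \eqref{grad}, applied to $\phi(\rho_j\,\cdot)$, yields $p_j=a_j+b_j\cdot v+c_j|v|^2$ with
\[
[\phi-p_j]_j^2\lesssim\mathsf D_j .
\]
By scaling and the equivalence of norms on $\mathcal I$,
\[
\big[a+b\cdot v+c|v|^2\big]_j\sim\rho_j^{-1/2}|a|+\rho_j^{1/2}|b|+\rho_j^{3/2}|c| .
\]
Since $[\,\cdot\,]_{j+1}\lesssim[\,\cdot\,]_j$, we find for $j<J$ that
\[
\rho_j^{-1/2}|a_{j+1}-a_j|+\rho_j^{1/2}|b_{j+1}-b_j|+\rho_j^{3/2}|c_{j+1}-c_j|\lesssim d_j:=(\mathsf D_j+\mathsf D_{j+1})^{1/2}.
\]
Now choose
\[
p=a_J+b_0\cdot v+c_0|v|^2 .
\]
If $J=\infty$, then $a_J$ means $\lim a_j$, which exists by the last estimate. We telescope $a_j-a_J$ over $i\ge j$, and $b_j-b_0$, $c_j-c_0$ over $i<j$. This gives $[p_j-p]_j\lesssim\sum_i2^{-|i-j|/2}d_i$. By Young's inequality and \eqref{two},
\[
|f-Np|_\nu^2\lesssim\sum_j[\phi-p]_j^2\lesssim\sum_j\mathsf D_j\lesssim\la Lf,f\ra .
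\]
In particular $Np\in L^2$, also when $\kappa=0$. Hence $|(I-P)f|_\nu=|(I-P)(f-Np)|_\nu\lesssim|f-Np|_\nu$, and the proof is complete.
\end{proof}

\begin{rmk}\label{kernels}
Replace $\ell$ in \eqref{rep} by a collision kernel $B\ge\ell^{\,\vartheta}$ with $-3<\vartheta\le1$. Then \eqref{grad} holds with the weight $\la v\ra^\vartheta$ on the left \cite{Mo}, and the rescaling gains a factor $\rho_j^{1-\vartheta}\le1$. The single term chosen in Lemma \ref{sum} still gives the second inequality in \eqref{two}. The same proof thus yields $\la Lf,f\ra\gtrsim_\vartheta|\la v\ra^{\vartheta/2}(I-P)f|_2^2$, uniformly in $0\le\kappa\le1$. After symmetrization in $\sigma$, this covers the inverse power law kernels of \cite{Zh}.
\end{rmk}

\section{Bilinear and trilinear operator estimate}\label{nonlin}

From now on $0<\kappa\le1$. For a function $f$ put $\phi=f/N$ and $\beta=Gf$. Then $F=M(1+\beta+\phi)$ and $1+F=w(1+\beta)$. Since $M_3M_4w_1w_2=M_1M_2w_3w_4=N_1N_2N_3N_4$, the integrand of $Q(F)$ equals $N_1N_2N_3N_4$ times
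\[
-\sum_i\epsilon_i\phi_i\prod_{j\ne i}(1+\beta_j)+\phi_3\phi_4(1+\beta_1)(1+\beta_2)-\phi_1\phi_2(1+\beta_3)(1+\beta_4),\qquad\epsilon=(1,1,-1,-1).
\]
The linear terms give $-L$. The quartic terms cancel, because $Q$ is cubic. What remains is a signed sum of monomials of four types, with $i,j,l$ distinct:
\begin{equation}\label{types}
\text{(a) }\phi_i\beta_j,\quad\text{(b) }\phi_i\beta_j\beta_l,\quad\text{(c) }\phi_1\phi_2,\ \phi_3\phi_4,\quad\text{(d) }\phi_1\phi_2\beta_3,\ \phi_1\phi_2\beta_4,\ \phi_3\phi_4\beta_1,\ \phi_3\phi_4\beta_2 .
\end{equation}
We let $\Gamma_2,\Gamma_3$ be the symmetric multilinear operators obtained by polarization. Below, $\phi',\beta'$ are associated with $f'$ as $\phi,\beta$ are with $f$. All functions may be assumed non-negative in the estimates.

\subsection{Some intermediate estimates}
For $i\ne j$, put $\omega_{ij}=\omega$ if $[v_i,v_j]$ is a shortest side of the rectangle, and $\omega_{ij}=\omega^{-1}$ otherwise. In both cases $\omega\le\omega_{ij}$.

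\begin{lem}\label{pairs}
For $i\ne j$,
\begin{align}
\int\phi_i^2\beta_j'^2\,\omega_{ij}\dd V&\lesssim\kappa^{-3}|f|_\nu^2|f'|_2^2,\label{p1}\\
\int\phi_1^2\phi_2'^2\,\omega^{-1}\dd V&\lesssim\kappa^{-1}\big(|f|_\nu^2|f'|_2^2+|f|_2^2|f'|_\nu^2\big).\label{p2}
\end{align}
\end{lem}
\begin{proof}
\emph{Opposite vertices.} We have $w_3\lesssim1+\kappa^{-1}|v_3|^{-1}$, $w_3\lesssim\kappa^{-2}$ and $\omega^{-1}\le1+\kappa|v_3-v_1|^{-1}+\kappa|v_3-v_2|^{-1}$. Hence
\[
w_3\,\omega^{-1}\lesssim1+\kappa^{-1}\big(|v_3|^{-1}+|v_3-v_1|^{-1}+|v_3-v_2|^{-1}\big).
\]
By \eqref{newton}, \eqref{wf} and the symmetry $3\leftrightarrow4$,
\[
\ell\int_{\Sp}\frac{w_3w_4}{w_1}\,\omega^{-1}\dd\sigma\lesssim\ell+\kappa^{-1}.
\]
Now
\[
\phi_1^2\phi_2'^2\dd V=f_1^2f_2'^2\frac{w_3w_4}{w_1w_2}\dd\Sigma,\qquad\phi_1^2\beta_2'^2\dd V=f_1^2f_2'^2\,G_2^4w_2\frac{w_3w_4}{w_1}\dd\Sigma .
\]
Since $1\le w_2\lesssim\kappa^{-2}$ and $\ell\le\la v_1\ra+\la v_2\ra$, we get \eqref{p2}, and \eqref{p1} for $(i,j)=(1,2)$.

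\emph{Adjacent vertices.} By symmetry we take $(i,j)=(1,3)$. Since $\phi_1^2\beta_3'^2\dd V\le f_1^2f_3'^2\mathcal W\dd\Sigma$, it suffices by \eqref{rep} to prove
\[
\frac1{|y|}\int_{y^\perp}\mathcal W\,\omega_{13}\dd y'\lesssim\kappa^{-3}.
\]
By \eqref{wf}, $\mathcal W\lesssim G_2^2\min\{\kappa^{-2}w_2,(1+|y|/\kappa)^4w_2^2\}$. The geometric mean with exponents $\frac34,\frac14$ gives
\[
\mathcal W\lesssim\kappa^{-3/2}(1+|y|/\kappa)\,G_2^2w_2^{5/4}.
\]
Where $|y'|\ge\min\{|y|,\kappa\}$, we have $\omega_{13}=\min\{1,|y|/\kappa\}\lesssim|y|/(\kappa+|y|)$. This region contributes at most $C\kappa^{-5/2}\int_{y^\perp}G_2^2w_2^{5/4}\dd y'\lesssim\kappa^{-3}$. In the remaining region $\omega_{13}=\kappa/|y'|$ and $\mathcal W\lesssim\kappa^{-4}$. It contributes at most $C\kappa^{-3}|y|^{-1}\int_{|y'|<|y|}|y'|^{-1}\dd y'\lesssim\kappa^{-3}$.
\end{proof}

\begin{lem}\label{gauss}
For non-negative $A,B,A',B'$ and distinct $i,j\in\{2,3,4\}$,
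\begin{align}
\sup_{v_1}\int A_iB_jG_iG_j\dd\Sigma_{v_1}&\lesssim|A|_2|B|_2,\label{g1}\\
\int A_1B_2A_3'B_4'\,G_2^{1/2}\dd\Sigma&\lesssim|A|_2|B|_2|A'|_2|B'|_2 .\label{g2}
\end{align}
\end{lem}
\begin{proof}
For $(i,j)=(2,3)$, the square of the integral in \eqref{g1} is at most
\[
\int A_2^2|y|^{-1}\dd\Sigma_{v_1}\int B_3^2|y|G_2^2\dd\Sigma_{v_1}.
\]
Apply \eqref{newton} to the first factor and Carleman's representation to the second. For $(i,j)=(3,4)$, the square is at most
\[
\int A_3^2\frac{|y|}{|y'|}G_4^2\dd\Sigma_{v_1}\int B_4^2\frac{|y'|}{|y|}G_3^2\dd\Sigma_{v_1},
\]
and $\int_{y^\perp}G^2(v_1+y')|y'|^{-1}\dd y'\lesssim1$. The other cases follow by symmetry.

The square of the integral in \eqref{g2} is at most $\int A_1^2B_2^2\ell^{-1}\dd\Sigma\int A_3'^2B_4'^2\,\ell G_2\dd\Sigma$. Use the $\sigma$-representation in both factors. In the second, note that the surface integral of $G$ over a sphere is bounded independently of the sphere.
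\end{proof}

\subsection{Upper bounds of $\Gamma_2$ and $\Gamma_3$}
\begin{prop}\label{multi}
We have $P\Gamma_2=P\Gamma_3=0$ and
\begin{align*}
|\Gamma_2(f,f')|_*&\lesssim\kappa^{-3/2}\big(|f|_\nu|f'|_2+|f|_2|f'|_\nu\big),\\
|\Gamma_3(f,f',f'')|_*&\lesssim\kappa^{-3}\big(|f|_\nu|f'|_2|f''|_2+|f|_2|f'|_\nu|f''|_2+|f|_2|f'|_2|f''|_\nu\big).
\end{align*}
The same bounds hold with $\|\cdot\|_*,\|\cdot\|_\nu,\|\cdot\|$ in place of $|\cdot|_*,|\cdot|_\nu,|\cdot|_2$.
\end{prop}
\begin{proof}
Take a test function $h\in L^2_\nu$ and put $\eta=h/N$. We must integrate $\eta_1$ times each monomial in \eqref{types} against $\dd V$.

For types (a) and (c), apply the Cauchy--Schwarz inequality with $\eta_1^2\omega^{-1}$ as one factor. Then use Lemma \ref{freq} together with \eqref{p1} or \eqref{p2}.

For type (b), the integrand is $\eta_1\phi_i\beta_j'\beta_l''$, and we may assume $j\ne1$. On the set where at most one of $[v_1,v_j]$, $[v_i,v_l]$ is a shortest side, $\omega_{1j}\omega_{il}\ge1$. There we pair $\eta_1$ with $\beta_j'$ and $\phi_i$ with $\beta_l''$, and apply \eqref{p1} twice. Suppose instead that both segments are shortest sides. They are different, because $j\notin\{i,l\}$. Outside the null set of squares they are therefore opposite sides. Then $1,i,j,l$ are distinct, and neither $[v_1,v_l]$ nor $[v_i,v_j]$ is a shortest side. So we use the other pairing.

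For type (d), if $\beta''$ sits at a vertex $j\ne1$, pair $\eta_1$ with $\beta_j''$ using the weight $\omega$, and pair the two $\phi$'s using the weight $\omega^{-1}$. By Lemma \ref{pairs} the constant is $C\kappa^{-2}$. In the last case,
\[
\eta_1\beta_1''\phi_3\phi_4'\dd V=h_1f_1''f_3f_4'\,G_3G_4w_2\dd\Sigma,
\]
and \eqref{g1} bounds the integral by $C\kappa^{-2}|h|_2|f''|_2|f|_2|f'|_2$.

All these integrals converge absolutely, so the usual symmetrization gives $P\Gamma_2=P\Gamma_3=0$. Finally, apply the bounds to Fourier coefficients and use that $\ell^2(\Z^3,\la k\ra^4)$ is a convolution algebra.
\end{proof}

\section{Linearized evolution estimate}\label{evol}

For $k\in\Z^3$ consider
\begin{equation}\label{mode}
\partial_th+\ii k\cdot v\,h+Lh=S,\qquad S\in L^2_tL^2_* .
\end{equation}
The operator $\ii k\cdot v+L$ is bounded from $L^2_\nu$ to $L^2_*$, and it satisfies G\aa rding's inequality by Theorem \ref{T1}. By Lions's theorem \cite{LM}, for each datum in $L^2$ there is a unique solution in $C_tL^2\cap L^2_tL^2_\nu$. It has $\partial_th\in L^2_tL^2_*$ and satisfies the energy identity. This justifies the computations below. Put
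\[
D_k(h)=|h^\flat|_\nu^2+m_k|h|_2^2 .
\]

\begin{prop}\label{hypo}
For each $k$ there is a quadratic form $E_k$, with $\frac12|h|_2^2\le E_k(h)\le2|h|_2^2$, such that solutions of \eqref{mode} satisfy
\[
\ddt E_k(h)+\lambda_1D_k(h)\le C\big(|S|_*^2+m_k^{-1}|\la S,e_0\ra|^2\big).
\]
When $k=0$ we assume that $Ph=0$. The constants $\lambda_1,C>0$ are universal.
\end{prop}
\begin{proof}
Write $a=\la h,e_0\ra$, $m=m_k$ and $D=D_k(h)$, so that $D\sim|h^\perp|_\nu^2+|P_1h|_2^2+m|a|^2$. By Theorem \ref{T1},
\begin{equation}\label{basic}
\ddt|h|_2^2\le-2\lambda_0|h^\perp|_\nu^2+2\big(|S|_*+m^{-1/2}|\la S,e_0\ra|\big)\sqrt D .
\end{equation}
This settles the case $k=0$. Now let $k\ne0$ and $u=k/|k|$.

\emph{Step 1: momentum and energy.} Let $Ah=(I-P)\big((u\cdot v)P_1h\big)$. If $P_1h=(b\cdot v+c(|v|^2-\gamma))N$, then
\[
Ah=\big((u\cdot v)(b\cdot v+c|v|^2)-p\big)N\quad\text{for some }p\in\mathcal I .
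\]
The polynomial $(u\cdot v)(b\cdot v+c|v|^2)$ belongs to $\mathcal I$ only if $b=0$ and $c=0$. Since $N\gtrsim1$ on the unit ball, we get $|Ah|_2\gtrsim|b|+|c|\sim|P_1h|_2$.

Let $I_1=|k|^{-1}\operatorname{Im}\la h,Ah\ra$. As $(u\cdot v)e_0$ lies in the range of $P$,
\[
\la\partial_th,Ah\ra=-\ii|k||Ah|_2^2+O\big((|k||h^\perp|_\nu+|S|_*)|P_1h|_2\big).
\]
By \eqref{e0} and $\kappa\le m$,
\[
|\la h,A\partial_th\ra|\lesssim|h^\perp|_2\big(|k|(|h^\flat|_2+\kappa^{1/2}|a|)+|S|_*\big)\lesssim|h^\perp|_2\big(|k|\sqrt D+|S|_*\big).
\]
Therefore
\[
\ddt I_1\le-c|P_1h|_2^2+C(|h^\perp|_\nu+|S|_*)\sqrt D .
\]

\emph{Step 2: density.} Let $\rho=\max\{\kappa,|k|^{-1}\}$, so that $m=\kappa/\rho$ and $|k|\rho\ge1$. Put
\[
\zeta=\one_{|v|\le\rho}e_0,\qquad\varsigma=|(u\cdot v)\zeta|_2,\qquad p=\la h,\zeta\ra,\qquad q=\varsigma^{-1}\la h,(u\cdot v)\zeta\ra .
\]
By \eqref{e0} and the sentence after it, $|\zeta|_2\sim1$ and $\varsigma\sim\rho m^{1/2}$. By parity, $|q|\le|h^\flat|_2$ and $\la(u\cdot v)e_0,\zeta\ra=0$. Also $p=|\zeta|_2^2a+O(|h^\flat|_2)$. Equation \eqref{mode} gives
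\[
|\partial_tp|+\big|\partial_tq+\ii|k|\varsigma a\big|\lesssim|k|\rho\,(|h^\flat|_\nu+|S|_*).
\]
Hence $I_2=m^{1/2}(|k|\rho)^{-1}\operatorname{Im}(q\bar p)$ satisfies
\begin{align*}
\ddt I_2&\le-\frac{m^{1/2}\varsigma}\rho\operatorname{Re}(a\bar p)+Cm^{1/2}(|a|+|h^\flat|_2)(|h^\flat|_\nu+|S|_*)\\
&\le-cm|a|^2+C(|h^\flat|_\nu^2+|S|_*^2).
\end{align*}

\emph{Step 3: combination.} For a small universal $\delta>0$, Steps 1 and 2 give
\[
\ddt(I_1+\delta I_2)\le-cD+C(|h^\perp|_\nu^2+|S|_*^2).
\]
Since $|I_1|+|I_2|\lesssim|h|_2^2$, we may take $E_k=|h|_2^2+\delta'(I_1+\delta I_2)$ with $\delta'$ small and conclude by \eqref{basic}.
\end{proof}

For $k\ne0$ let $\zeta_k=\one_{|v|\le1/|k|}e_0$. By \eqref{e0},
\begin{equation}\label{zeta}
|e_0-\zeta_k|_\nu+|(k\cdot v)\zeta_k|_2\lesssim m_k^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound follows from Proposition \ref{hypo}. For the lower bound, let $h$ solve \eqref{mode} with $S=0$ and $h(0)=e_0$. Put $m=m_k$ and $p=\la h,\zeta_k\ra$. By parity and $Le_0=0$,
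\[
\partial_tp=-\ii\la h^\flat,(k\cdot v)\zeta_k\ra+\la Lh^\flat,e_0-\zeta_k\ra=O(m^{1/2}|h^\flat|_\nu).
\]
Proposition \ref{hypo} gives $\int_t^\infty|h^\flat|_\nu^2\lesssim|h(t)|_2^2$. So there is a universal $\delta>0$ such that, with $\tau=\delta/m$,
\[
|p(s)-p(t)|\le\tfrac14|h(t)|_2\qquad\text{for }t\le s\le t+\tau .
\]
Take $m_*$ so small that $|e_0-\zeta_k|_2\le\frac1{10}$. Call a time $t$ \emph{good} if $|p(t)|\ge\frac12|h(t)|_2$. The time $0$ is good.

Let $t$ be good. Then $|h(s)|_2\ge|p(s)|\ge\frac14|h(t)|_2$ on $[t,t+\tau]$. Moreover, at some $s\in[t+\frac\tau2,t+\tau]$,
\[
|h^\flat(s)|_2^2\le C\tau^{-1}|h(t)|_2^2\le16C\delta^{-1}m|h(s)|_2^2\le\tfrac14|h(s)|_2^2,
\]
if $m_*$ is small enough. Then $|p(s)|\ge(\frac{\sqrt3}2-\frac1{10})|h(s)|_2$, so $s$ is good. By induction, $|h(t)|_2\ge4^{-1-2t/\tau}$ for all $t\ge0$.
\end{proof}

\section{Local well-posedness}\label{local}

We norm $X_T$ by $\|f\|_{X_T}=\sup_t\|f\|+(\int_0^T\|f\|_\nu^2\dd t)^{1/2}$.

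\begin{prop}\label{loc}
There are universal constants $\delta_1,C_1>0$ such that, if $\|f_0\|\le\delta_1\kappa^{3/2}$, then \eqref{pert} has a unique solution in $X_1$, and $\|f\|_{X_1}\le C_1\|f_0\|$. Condition \eqref{cons} is preserved in time.
\end{prop}
\begin{proof}
Sum the energy identities for \eqref{mode} over $k$, and use Theorem \ref{T1} and $\|f\|_\nu\lesssim\|f^\perp\|_\nu+\|f\|$. This shows that the solution of the linear problem with source $S$ obeys $\|f\|_{X_1}\lesssim\|f_0\|+\|S\|_{L^2(0,1;H^2_xL^2_*)}$. By Proposition \ref{multi},
\[
\|\Gamma(f)-\Gamma(g)\|_{L^2(0,1;H^2_xL^2_*)}\lesssim(\varepsilon+\varepsilon^2)\|f-g\|_{X_1},\qquad\varepsilon=\kappa^{-3/2}(\|f\|_{X_1}+\|g\|_{X_1}).
\]
The contraction principle gives existence. If another solution agrees with $f$ up to time $t_0$, its norm on a short interval $[t_0,t_0+\tau]$ is close to $\|f(t_0)\|$. The same estimate then shows that the two solutions agree on that interval. This proves uniqueness. Finally, $P\hat f(t,0)$ is constant because $PL=0$ and $P\Gamma=0$.
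\end{proof}

\begin{prop}\label{pos}
Let $f\in X_T$ be a real solution with $\sup_t\|f\|\le\varepsilon_0\kappa^{3/2}$, where $\varepsilon_0$ is a small universal constant. If $F_0\ge0$, then $F\ge0$. If $F_0$ is bounded, then $F$ is bounded on $[0,T]$.
\end{prop}
\begin{proof}
In this proof $C$ may depend on $\kappa$. The function $U=F/G=w(G+f)$ is bounded in $L^\infty_{t,x}L^2_v$. Write
\begin{gather*}
(\partial_t+v\cdot\nabla_x+\mathcal A)F=\int F_3F_4\dd\Sigma_{v_1}+\mathcal KF,\\
\mathcal A=\int\big[F_2(1+F_3+F_4)-F_3F_4\big]\dd\Sigma_{v_1},\qquad\mathcal KH=\int F_3F_4H_2\dd\Sigma_{v_1}.
\end{gather*}
We have $\int F\dd v\ge\int M\dd v-|N|_2|f|_2\ge0$ for small $\varepsilon_0$. Hence
\[
\int\ell F_2\dd v_2\ge|v_1|\int F\dd v-\int|v||F|\dd v\ge-C .
\]
Together with \eqref{g1}, this gives $-C\le\mathcal A\le C\la v\ra$.

The right side of the equation, divided by $G_1$, equals $\int U_3U_4G_2(1+G_2U_2)\dd\Sigma_{v_1}$. It belongs to $L^2_{t,x,v}$ by \eqref{g2}. With $U^-=\max\{-U,0\}$, its negative part is at most
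\[
\int\big[(U_3^-|U_4|+|U_3|U_4^-)G_2(1+G_2|U_2|)+U_2^-G_2^2|U_3U_4|\big]\dd\Sigma_{v_1}.
\]
Differentiate $(U^-)^2$ along characteristics and apply \eqref{g2}. We get $\ddt\|U^-\|_{L^2_{x,v}}^2\le C\|U^-\|_{L^2_{x,v}}^2$, so $U^-$ vanishes if it does initially.

Next regard the equation as a linear equation for $F$, with $\mathcal A$, $\mathcal K$ and the source given. The source is bounded and $\mathcal K$ is bounded on $L^\infty$, by \eqref{g1}. The same statements hold in the space $GL^2_{x,v}$, by \eqref{g2}. Since $\mathcal A\ge-C$, the Picard iterates of Duhamel's formula converge in both spaces. Their limit in $GL^2_{x,v}$ is $F$, so $F$ is bounded.
\end{proof}

\section{A priori estimate and global well-posedness}\label{global}

\subsection{Equilibria with variable fugacity}
\begin{lem}\label{family}
There is a universal constant $C_2$, and there are real radial functions $R_n(v)$, $n\ge2$, with
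\[
\la R_n,e_0\ra=0,\qquad|R_n(v)|\le(C_2\kappa^{-3/2})^{n-1}e_0(v),
\]
such that the following holds. For real $\alpha$ with $|\alpha|\le\kappa^{3/2}/(2C_2)$, the function
\[
W(\alpha)=\alpha e_0+R(\alpha),\qquad R(\alpha)=\sum_{n\ge2}\alpha^nR_n,
\]
satisfies $LW(\alpha)=\Gamma(W(\alpha))$.
\end{lem}
\begin{proof}
Put $\theta=M/|N|_2$, so that $0\le\theta\le C\kappa^{-3/2}$. Let $W=se_0/(1-s\theta)$ and $\tau=s/|N|_2$. Then
\[
M+NW=\frac{(1+\tau)M}{1-\tau M}=\frac1{(1+\tau)^{-1}e^{r^2}-1}.
\]
For real $s$ with $|s|\le c\kappa^{3/2}$ this is a Bose--Einstein distribution, so $LW=\Gamma(W)$. Moreover
\[
\alpha:=\la W,e_0\ra=s+\sum_{n\ge2}c_ns^n,\qquad|c_n|\le(C\kappa^{-3/2})^{n-1}.
\]
After rescaling $s$ and $\alpha$ by $\kappa^{3/2}$, Rouch\'e's theorem gives a holomorphic inverse $s(\alpha)$ on a disc $|\alpha|\le c'\kappa^{3/2}$. It is real on the real axis, and $|s(\alpha)|\le2|\alpha|$. On this disc $|W|\le4|\alpha|e_0$ pointwise in $v$. Cauchy's estimates give the bounds on $R_n$. The identity $\la W,e_0\ra=\alpha$ gives the orthogonality.
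\end{proof}

For $k\ne0$ let $T_k$ be multiplication by $\one_{|v|\le1/|k|}$, and let $T_0=I-P$.

\begin{lem}\label{cut}
Let $R$ be radial, with $\la R,e_0\ra=0$ and $|R(v)|\le Ze_0(v)$. Then for all $k\in\Z^3$, $|T_kR|_\nu\lesssim Z$ and
\[
|R-T_kR|_\nu+|(k\cdot v)T_kR|_2\lesssim m_k^{1/2}Z,\qquad|\la T_kR,e_0\ra|\lesssim m_kZ,\qquad\la(k\cdot v)T_kR,e_0\ra=0 .
\]
\end{lem}
\begin{proof}
For $k\ne0$, use \eqref{zeta}, the bound $|\la T_kR,e_0\ra|=|\la R-T_kR,e_0\ra|\le Z|e_0-\zeta_k|_2^2$, and parity. For $k=0$, only the energy component of $PR$ can be non-zero, and $|\la R,|v|^2N\ra|\le Z|vN|_2^2/|N|_2\lesssim\kappa^{1/2}Z$.
\end{proof}

\subsection{A priori estimate}
\begin{thm}\label{apriori}
There are universal constants $\varepsilon_0,\lambda,C_3>0$ with the following property. Let $f\in X_T$ be a real solution of \eqref{pert} with \eqref{cons}, and suppose that $\varepsilon:=\kappa^{-3/2}\sup_t\|f\|\le\varepsilon_0$. Then $\|f(t)\|\le C_3e^{-\lambda\kappa t}\|f_0\|$ on $[0,T]$. If $f$ is independent of $x$, the rate $\lambda\kappa$ can be replaced by $\lambda$.
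\end{thm}
\begin{proof}
\emph{Step 1: new unknowns.} Define a real function $\alpha(t,x)$ by
\[
\hat\alpha(0)=0,\qquad\hat\alpha(k)=\la\hat f(k),\zeta_k\ra\quad(k\ne0).
\]
Then $|\hat\alpha(k)|\le|\hat f(k)|_2$, so $\sup|\alpha|\lesssim\varepsilon\kappa^{3/2}$. Equation \eqref{pert} and \eqref{zeta} show that $\alpha\in H^1_tH^2_x$. With $W=W(\alpha)$ and $R=R(\alpha)$ from Lemma \ref{family}, put
\[
g=f-W,\qquad\hat h(k)=\hat f(k)-T_k\hat R(k),\qquad S_1=\Gamma(W+g)-\Gamma(W).
\]
Since $\Gamma(W)=LW=LR$, equation \eqref{pert} becomes
\begin{equation}\label{eqg}
\partial_tf+v\cdot\nabla_xf+Lg=S_1,\qquad Lg=L(f-R),\qquad PS_1=0 .
\end{equation}
Thus $\hat h(k)$ solves \eqref{mode} with the source
\begin{equation}\label{source}
\hat S=\hat S_1+L(\hat R-T_k\hat R)-\ii(k\cdot v)T_k\hat R-T_k\partial_t\hat R .
\end{equation}
Also $P\hat h(0)=0$, by \eqref{cons} and the choice of $T_0$. Define
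\[
\mathcal E=\sum_k\la k\ra^4E_k(\hat h(k)),\qquad\mathcal D=\sum_k\la k\ra^4D_k(\hat h(k)),\qquad\|f\|_m^2=\sum_k\la k\ra^4m_k|\hat f(k)|_2^2 .
\]

\emph{Step 2: size of the correction.} We have $|\hat R(k,v)|\le Z_ke_0(v)$ and $|\partial_t\hat R(k,v)|\le Z_k'e_0(v)$, where
\[
Z_k=\sum_{n\ge2}(C_2\kappa^{-3/2})^{n-1}|\widehat{\alpha^n}(k)|,\qquad Z_k'=\sum_{n\ge2}(C_2\kappa^{-3/2})^{n-1}|\widehat{\partial_t\alpha^n}(k)| .
\]
The weight $\varpi_k=\la k\ra^2m_k^{1/2}$ satisfies $\varpi_{k+l}\lesssim\varpi_k+\varpi_l$. By Young's inequality and $\sum_k|\hat\alpha(k)|\lesssim\|\alpha\|$,
\[
\|\alpha\alpha'\|_m\lesssim\|\alpha\|_m\|\alpha'\|+\|\alpha\|\|\alpha'\|_m,\qquad\|\alpha\alpha'\|\lesssim\|\alpha\|\|\alpha'\| .
\]
For small $\varepsilon$ the series can therefore be summed, and
\begin{equation}\label{Z}
\|Z\|\lesssim\varepsilon\|f\|,\qquad\|Z\|_m\lesssim\varepsilon\|f\|_m,\qquad\|Z'\|\lesssim\varepsilon\|\partial_t\alpha\| .
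\end{equation}
Since $|\hat f-\hat h|_2\lesssim Z_k$, it follows that
\begin{equation}\label{equiv}
\mathcal E\sim\|f\|^2,\qquad\|f\|_m\lesssim\|h\|_m\le\sqrt{\mathcal D},\qquad\|Z\|_m\lesssim\varepsilon\sqrt{\mathcal D},\qquad\|W\|_\nu+\|g\|\lesssim\varepsilon\kappa^{3/2}.
\end{equation}

\emph{Step 3: the dissipation controls $g$ and $\partial_t\alpha$.} For each $k$,
\[
\hat g=\hat h^\flat+\big(\la\hat h,e_0\ra-\hat\alpha\big)e_0-(\hat R-T_k\hat R).
\]
The coefficient of $e_0$ vanishes for $k=0$. For $k\ne0$ it equals $\la\hat f,e_0-\zeta_k\ra-\la T_k\hat R,e_0\ra$. By \eqref{zeta} and Lemma \ref{cut},
\[
|\hat g|_\nu\lesssim|\hat h^\flat|_\nu+m_k^{1/2}(|\hat f|_2+Z_k).
\]
So $\|g\|_\nu\lesssim\sqrt{\mathcal D}$ by \eqref{equiv}. Every multilinear term of $S_1$ contains at least one factor $g$. Proposition \ref{multi} and the last bound in \eqref{equiv} give
\[
\|S_1\|_*\lesssim\varepsilon\|g\|_\nu\lesssim\varepsilon\sqrt{\mathcal D}.
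\]
For $k\ne0$, equation \eqref{eqg} gives
\[
\partial_t\hat\alpha=-\ii\la\hat f,(k\cdot v)\zeta_k\ra+\la\hat S_1-L\hat g,\zeta_k\ra .
\]
By \eqref{zeta}, $\|\partial_t\alpha\|\lesssim\|f\|_m+\|S_1\|_*+\|g\|_\nu\lesssim\sqrt{\mathcal D}$. Then \eqref{Z} yields $\|Z'\|\lesssim\varepsilon\sqrt{\mathcal D}$.

\emph{Step 4: conclusion.} The first three terms of \eqref{source} are orthogonal to $e_0$. Lemma \ref{cut}, applied to $\hat R$ and to $\partial_t\hat R$, gives
\[
|\hat S|_*\lesssim|\hat S_1|_*+m_k^{1/2}Z_k+Z_k',\qquad|\la\hat S,e_0\ra|\lesssim m_kZ_k' .
\]
Integrate Proposition \ref{hypo} in time and sum over $k$. For $s\le t$ we find
\[
\mathcal E(t)+\lambda_1\int_s^t\mathcal D\le\mathcal E(s)+C\varepsilon^2\int_s^t\mathcal D .
\]
The last term is absorbed when $\varepsilon_0$ is small. Since $\mathcal D\gtrsim\kappa\mathcal E$ and $\mathcal E\sim\|f\|^2$, the decay follows. If $f$ is independent of $x$, then $\alpha=0$ and $h=f=f^\perp$, so $\mathcal D\gtrsim\mathcal E$.
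\end{proof}

\subsection{Global well-posedness}
\begin{proof}[Proof of Theorem \ref{T3}]
Take $\varepsilon_0$ small enough for Proposition \ref{pos} and Theorem \ref{apriori}, and assume $C_1,C_3\ge1$. Choose $\delta_*$ with $C_3\delta_*\le\delta_1$ and $C_1C_3\delta_*\le\varepsilon_0$.

Suppose that the solution exists on $[0,n]$ with $\|f(t)\|\le C_3\|f_0\|$, as it does for $n=0$. Proposition \ref{loc} extends it uniquely to $[0,n+1]$, with $\|f(t)\|\le\varepsilon_0\kappa^{3/2}$. Theorem \ref{apriori} then gives \eqref{decay} on $[0,n+1]$ with constant $C_3$. By induction the solution is global. If $f_0$ is independent of $x$, then so is $f$, by uniqueness. The last two assertions follow from Proposition \ref{pos}.
\end{proof}

\section{Blow-up above the threshold}\label{blow}

\subsection{A convexity inequality}
Let $F$ be a bounded, non-negative, radial, $x$-independent solution on $[0,1]$ with the mass and energy of $M$. Let $\varphi\ge0$ be convex on $[0,\infty)$ and supported in $[0,1]$. We recall the monotonicity argument of \cite{Lu13,EV15}.

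By \eqref{rad} and symmetrization, the cubic part of $Q$ contributes
\[
\pi^2\iiint\min_i\sqrt{\xi_i}\,F_1F_2F_3\,(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\dd\xi_1\dd\xi_2\dd\xi_3
\]
to $\ddt\int\varphi F\sqrt\xi\dd\xi$. All integrals converge absolutely, since $F$ is bounded and has finite mass and energy. Order $\xi_1,\xi_2,\xi_3$ as $a<b<c$. The case $\xi_3=c$ is non-negative by convexity. In the cases $\xi_3=a$ and $\xi_3=b$ the minimum is $\sqrt a$, and the two brackets add up to
\[
\varphi(c+b-a)+\varphi(c-b+a)-2\varphi(c)\ge0 .
\]
The quadratic gain term is non-negative. The quadratic loss rate on $|v|\le1$ is at most a universal constant $C_4$, determined by the mass and energy. So the measure $\dd\mathcal F_t=e^{C_4t}F\sqrt\xi\dd\xi$ satisfies, for $t\le1$,
\begin{equation}\label{mono}
\ddt\int\varphi\dd\mathcal F_t\gtrsim\iiint_{a<b<c}\frac{\varphi(c+b-a)+\varphi(c-b+a)-2\varphi(c)}{\sqrt{bc}}\dd\mathcal F_t(a)\dd\mathcal F_t(b)\dd\mathcal F_t(c).
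\end{equation}
In particular $n(\delta,t)=\int(1-\xi/\delta)_+^2\dd\mathcal F_t$ is non-decreasing in $t$ for each $\delta\le1$.

\begin{lem}\label{step}
Let $\theta=2^{-20}$. There is a universal constant $C_5$ with the following property. Suppose that $F_0\ge\kappa^{-2}$ for $|v|\le\kappa$, that $0<\epsilon\le\kappa^2$, and that $n(\epsilon,t_0)\ge A>0$. Put $t_1=t_0+C_5\kappa\epsilon^{1/4}A^{-3/2}$. If $t_1\le1$, then $n(\theta\epsilon,t_1)\ge A/8$.
\end{lem}
\begin{proof}
Let $\delta=\theta\epsilon/2$. If $\mathcal F_t([0,\delta])\ge A/2$ at some $t\in[t_0,t_1]$, then $n(\theta\epsilon,t)\ge A/8$, and we are done by monotonicity. Suppose not. Then $\mathcal F_t((\delta,\epsilon])\ge A/2$ throughout $[t_0,t_1]$.

In \eqref{mono} take $\varphi=(1-\xi/\delta)_+^2$ and keep only the region
\[
a<\delta<b<c\le\epsilon,\qquad c-b\le(\delta-a)/2 .
\]
There the numerator is at least $\frac14(1-a/\delta)^2$. Split $(\delta,\epsilon]$ into at most $3\epsilon/(\delta-a)$ intervals of length at most $(\delta-a)/2$. By the Cauchy--Schwarz inequality, the admissible pairs $(b,c)$ have measure $\gtrsim A^2(\delta-a)/\epsilon$. Since $\delta\sim\epsilon$,
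\[
\ddt n(\delta,t)\gtrsim\frac{A^2}\epsilon\int(1-a/\delta)_+^3\dd\mathcal F_t(a)\ge\frac{A^{3/2}}\epsilon\,n(\delta,t)^{3/2}.
\]
The last step is H\"older's inequality, with $\mathcal F_t([0,\delta])\le A$. Also $n(\delta,t_0)\ge n(\delta,0)\gtrsim\kappa^{-2}\epsilon^{3/2}$. A finite solution of this differential inequality cannot last longer than $C\kappa\epsilon^{1/4}A^{-3/2}$. This is a contradiction if $C_5>C$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Fix bounded radial functions $\psi_0,\psi_2$, supported in $1\le|v|\le2$, with
\[
\int(1,|v|^2)\psi_0\dd v=\Big(\int_{|v|\le1}\dd v,\ 0\Big),\qquad\int(1,|v|^2)\psi_2\dd v=\Big(0,\ \int_{|v|\le1}|v|^2\dd v\Big).
\]
For constants $K\ge1$ and $\Lambda\ge2$, and for $\kappa\le\kappa_*:=1/(2\Lambda)$, let
\[
F_0=M+K\kappa^{-2}\Big[\one_{|v|\le\kappa}-\Lambda^{-3}\psi_0\Big(\frac v{\Lambda\kappa}\Big)-\Lambda^{-5}\psi_2\Big(\frac v{\Lambda\kappa}\Big)\Big].
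\]
Then \eqref{cons} holds. On the shell $\Lambda\kappa\le|v|\le2\Lambda\kappa$ we have $M\gtrsim(\Lambda\kappa)^{-2}$. So $F_0\ge0$ if $\Lambda$ is a large universal multiple of $K$, as we now assume. The function $f_0=(F_0-M)/N$ is supported in $|v|\le2\Lambda\kappa$ and bounded by a constant depending only on $K$. Hence $\|f_0\|\le C(K)\kappa^{3/2}$.

Suppose that a solution as in Theorem \ref{T4}(2) exists. We have $n(\kappa^2,0)\ge A_0:=cK\kappa$, with $c$ universal. Apply Lemma \ref{step} successively with $\epsilon_j=\theta^j\kappa^2$ and $A_j=8^{-j}A_0$. The time needed for step $j$ is
\[
C_5\kappa\epsilon_j^{1/4}A_j^{-3/2}=C_5(cK)^{-3/2}2^{-j/2}.
\]
Fix $K$, independently of $\kappa$, so large that these times sum to less than $1$. Then $n(\epsilon_j,1)\ge8^{-j}A_0$ for every $j$. On the other hand, boundedness gives
\[
n(\epsilon_j,1)\lesssim\epsilon_j^{3/2}\sup F=2^{-30j}\kappa^3\sup F .
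\]
This is a contradiction for large $j$, which proves (2) with $K_*=C(K)$.

Finally, the local theory of \cite{EV15} applies to non-negative radial data bounded by $C\la v\ra^{-p}$ with $p>6$. It provides a non-negative solution that conserves mass and energy and can be continued as long as it stays bounded. By (2), this solution blows up by time $1$. \qed

\end{document}
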